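\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\textbf{A short proof of Lipschitz stability for piecewise constant anisotropic conductivities\\ on domains with exposed corners}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Hoop, Furuya, Lin, Nakamura and Vashisth showed that a planar anisotropic conductivity which is constant on the cells of a parallelogram or trapezoid decomposition can, almost surely, be recovered locally and with Lipschitz stability from a localized Neumann-to-Dirichlet map. We give a short, self-contained proof of their two theorems. One duality argument allows us to test the difference of two conductivities with explicit solutions defined on a single cell. For parallelograms, exponentials at one corner then determine the whole matrix. For trapezoids, logarithms and Rolle's theorem do so. The proof needs no linearization and no background conductivity, and it gives Lipschitz stability on every compact set of conductivities. For parallelograms there are no exceptional parameters, and the principal axes need not be known.
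\end{abstract}

\noindent{\bf Key words}: EIT; anisotropy; exposed corners; Lipschitz stability

\noindent{\bf Mathematics Subject Classification}: 35R30, 35J25

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded polygonal Lipschitz domain, and let $\Sigma\subset\partial\Omega$ be a nonempty finite union of open arcs. A \emph{conductivity} is a bounded, uniformly positive definite field $\gamma$ of real symmetric $2\times2$ matrices on $\Omega$. A \emph{current} is an element $f\in H^{-1/2}(\partial\Omega)$ with $\operatorname{supp}f\subset\overline\Sigma$ and $\langle f,1\rangle=0$. It generates the potential $u_f^\gamma\in H^1(\Omega)$, with mean zero on $\partial\Omega$, defined by
\begin{equation}\label{weak}
\int_\Omega\gamma\nabla u_f^\gamma\cdot\nabla\varphi\,dx=\langle f,\varphi\rangle,\qquad\varphi\in H^1(\Omega).
\end{equation}
The localized Neumann-to-Dirichlet map is $\Lambda_\gamma:f\mapsto u_f^\gamma|_\Sigma\in H^{1/2}(\Sigma)$. The problem of electrical impedance tomography (EIT), posed by Calder\'on \cite{Cal}, is to invert the forward operator $F(\gamma):=\Lambda_\gamma$.

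For isotropic conductivities, Kohn and Vogelius \cite{KV} proved uniqueness in the piecewise analytic class, and Alessandrini and Vessella \cite{AV} proved Lipschitz stability in the piecewise constant class on a known decomposition. An anisotropic conductivity is in general determined at best up to a change of variables. In the piecewise constant class, curved interfaces remove this ambiguity \cite{AdHG}. In dimension three or more, so do several flat faces per cell: see C\^arstea \cite{Car} for uniqueness and H\"older stability, and Garde \cite{Gar} for Lipschitz stability. Those arguments do not apply in the plane, where a flat edge reveals only $\det\gamma$.

De Hoop, Furuya, Lin, Nakamura and Vashisth \cite{dH} had the idea of using the corners of the cells in the plane, and obtained two probabilistic local stability theorems. We know of no proof of these theorems besides the original one. Here we derive both from deterministic statements which are stronger and easier to prove.

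Given a decomposition of $\Omega$ into finitely many open \emph{cells}, let $V$ be the space of real symmetric matrix fields that are constant on each cell, and let $V^+\subset V$ consist of the positive definite ones. The estimate we seek is
\begin{equation}\label{lip}
\|\tau-\sigma\|_\infty\le L\,\|F(\tau)-F(\sigma)\|,
\end{equation}
with the operator norm on the right. To state the local version used in \cite{dH}, fix $\delta_0>0$ and a background conductivity $\gamma_0$. For a linear subspace $W\subset V$, let $W^\circ$ be the interior in $W$ of $\{\gamma\in W:\gamma\ge\delta_0I\}$. For $\epsilon>0$, consider the assertion
\begin{quote}
$Q(W,\epsilon)$: every $\gamma\in W^\circ$ with $\|\gamma-\gamma_0\|_\infty\le\epsilon$ is the center of a ball of $W$, contained in $W^\circ$, on which \eqref{lip} holds for some $L$.
\end{quote}
In \cite{dH}, $\gamma_0$ is piecewise constant on a second decomposition, of mesh size $r_0$. Below it is arbitrary.

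\subsection{Parallelogram-based decomposed domain}

In oblique coordinates with angle $\theta\in(0,\pi)$, let $\Omega=(0,1)^2$, and let $\overline\Sigma$ be the union of its bottom and left sides. For $r\in(0,1]$, the coordinate lines at the multiples of $r$ cut $\Omega$ into a family $\mathcal P_{r,\theta}$ of parallelograms.

\begin{theorem}\label{thmP}
Consider $\mathcal P_{r,\theta}$, with any $r$ and $\theta$. For each compact set $\mathcal K\subset V^+$ there is a constant $L$ such that \eqref{lip} holds for all $\sigma,\tau\in\mathcal K$.
\end{theorem}

Given an angle $\phi_C$ for each cell $C$, let $V_{\{\phi_C\}}$ be the space of $H\in V$ for which every $R_{\phi_C}H|_CR_{\phi_C}^T$ is diagonal. Here $R_\phi$ is the rotation by $\phi$.

\begin{corollary}[{\cite[Theorem 1.1]{dH}}]\label{corP}
Fix $\theta$ and $\gamma_0$, and draw $r\in(0,1]$ and $\phi_1,\phi_2,\ldots\in(0,2\pi]$ independently and uniformly. With probability one there is an $\epsilon>0$ such that $Q(V_{\{\phi_C\}},\epsilon)$ holds for all choices of the $\phi_C$ among the $\phi_i$.
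\end{corollary}

\subsection{Trapezoid-based decomposed domain}

Take an even number of isosceles trapezoids with horizontal bases, lower angles $\theta$ and lateral sides of length one, and turn every second one upside down. Place them in a row so that consecutive ones, and only these, meet along lateral sides, with the inverted ones displaced along those sides by $q\in(0,1)$. We call these trapezoids \emph{columns}, and $\Omega$ is the interior of their union. Cut each column horizontally, starting from its own bottom, into cells of lateral side $r\in(0,1]$, the last one possibly shorter. This gives the decomposition $\mathcal T_{r,\theta}$.

In \cite{dH} the set $\Sigma$ is specified by a figure. We take as our hypothesis the property on which \cite[Section 3.2]{dH} relies, that the cells can be reached from below: \emph{$\overline\Sigma$ contains the bottom side of every column}. The rest of $\partial\Omega$ may be measured or insulated.

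\begin{theorem}\label{thmT}
Consider $\mathcal T_{r,\theta}$, with $\theta\in(0,\pi)\setminus\{\pi/2\}$ and $q/r\notin\mathbb Z$. For each compact set $\mathcal K\subset V^+$ there is a constant $L$ such that \eqref{lip} holds for all $\sigma,\tau\in\mathcal K$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.2]{dH}}]\label{corT}
Fix $q$. For almost every $(r,\theta)\in(0,1]\times(0,\pi]$ and every $\gamma_0$, there is an $\epsilon>0$ such that $Q(V,\epsilon)$ holds.
\end{corollary}

\subsection{Key ideas and their origin}

The proof in \cite{dH} shows that the Fr\'echet derivative $F'(\gamma_0)$ is injective. It enlarges the domain, changes variables, and applies Runge approximation to a fundamental solution for $\gamma_0$. Two incommensurable decompositions keep the pole away from the corners of $\gamma_0$. The explicit evaluation of a singular integral then gives two linear conditions per corner on three unknown entries, which is why principal axes are prescribed in Corollary~\ref{corP}.

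We work instead with Alessandrini's identity \cite{Ale} for the pair $\sigma,\tau$, and show that it can be tested with functions that solve the equation in \emph{one cell only}. The conductivities of the neighboring cells then play no role, and corners on $\partial\Omega$ need no separate treatment. At a corner we use exponentials $e^{-n\zeta\cdot x}$, where $\zeta$ is a complex null vector of the cell matrix. Since $\zeta$ and $\bar\zeta$ span $\mathbb C^2$, one corner gives all the entries.

The tools have well-known sources. The duality argument is a form of Lax's proof of the Runge property \cite{Lax}, and the use of that property to reach interior interfaces goes back to \cite{KV,Isa}. Calder\'on's exponentials were used at polygonal corners by Ikehata \cite{Ike} and in corner scattering \cite{BPS,CX}. Compactness proofs of Lipschitz stability appear in \cite{Bou,Har}. Exposed corners, and logarithmic singularities at the two lower corners of a trapezoid, come from \cite{dH}. Our contribution is the one-cell formulation for two conductivities in Lemma~\ref{local}, together with the two short arguments of Section~\ref{core}.

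Section~\ref{stab} reduces the results above to the injectivity of a linear map. Section~\ref{inj} proves this injectivity from two computations on a single cell, which are carried out in Section~\ref{core}. Section~\ref{concl} contains final comments.

\section{Lipschitz stability}\label{stab}

For $\sigma,\tau\in V^+$, define the \emph{secant map} $S_{\sigma,\tau}$, from $V$ to the bounded bilinear forms on currents, by
\[
S_{\sigma,\tau}[H](f,g):=\int_\Omega H\nabla u_f^\sigma\cdot\nabla u_g^\tau\,dx .
\]
By \eqref{weak} and symmetry, $\langle g,u_f^\sigma\rangle=S_{\sigma,\tau}[\tau](f,g)$ and $\langle g,u_f^\tau\rangle=\langle f,u_g^\tau\rangle=S_{\sigma,\tau}[\sigma](f,g)$. Subtracting gives Alessandrini's identity
\begin{equation}\label{ale}
\langle g,(F(\sigma)-F(\tau))f\rangle=S_{\sigma,\tau}[\tau-\sigma](f,g).
\end{equation}

\begin{lemma}\label{compact}
If $S_{\sigma,\tau}$ is injective for all $\sigma,\tau\in V^+$, then \eqref{lip} holds on each compact set $\mathcal K\subset V^+$, with $L$ depending on $\mathcal K$.
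\end{lemma}

\begin{proof}
Subtract the equations \eqref{weak} for $\sigma,\sigma'\in\mathcal K$ and take $\varphi=u_f^\sigma-u_f^{\sigma'}$. This gives $\|\nabla\varphi\|_{L^2}\le c_{\mathcal K}\|\sigma-\sigma'\|_\infty\|f\|$. Hence $\|S_{\sigma,\tau}[H]\|$ is a continuous positive function of $(\sigma,\tau,H)$ on the compact set $\mathcal K\times\mathcal K\times\{H\in V:\|H\|_\infty=1\}$. If $m>0$ is its minimum, then \eqref{ale} yields
\[
\|F(\tau)-F(\sigma)\|\ge\|S_{\sigma,\tau}[\tau-\sigma]\|\ge m\|\tau-\sigma\|_\infty.\qedhere
\]
\end{proof}

Theorems~\ref{thmP} and~\ref{thmT} therefore follow from Propositions~\ref{propP} and~\ref{propT} below.

\begin{proof}[Proof of Corollaries~\ref{corP} and~\ref{corT}]
A small closed ball of $W$ about $\gamma\in W^\circ$ is a compact subset of $W^\circ\subset V^+$. So whenever one of the theorems applies, $Q(W,\epsilon)$ holds for every subspace $W$, every $\gamma_0$ and every $\epsilon$. In Corollary~\ref{corP} this covers all outcomes. In Corollary~\ref{corT} it covers all $(r,\theta)$ outside the null set where $\theta\in\{\pi/2,\pi\}$ or $r\in\{q,q/2,q/3,\ldots\}$.
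\end{proof}

\section{Proof of injectivity of the secant map}\label{inj}

From now on currents and potentials may be complex. All products and pairings are extended bilinearly, without conjugation.

In either decomposition, number the cells $C_1,\ldots,C_N$ by increasing height of their bottom sides, and from left to right at equal height. The bottom side of each cell is then either the top side of an earlier cell or a subset of $\overline\Sigma$. The \emph{accessible boundary} of $C_j$ is
\[
\Gamma_j:=\partial C_j\cap\bigl(\overline\Sigma\cup\overline{C_1}\cup\dots\cup\overline{C_{j-1}}\bigr).
\]
A point $p\in\partial C_j$ is \emph{exposed} if $p\notin\overline{C_k}$ for all $k>j$.

Let $C$ be a cell with accessible boundary $\Gamma$ and outer normal $\nu$, let $p\in\partial C$, and let $A$ be a real symmetric positive definite matrix. An \emph{$A$-probe at $p$} is a sequence of functions $v_n$, each smooth near $\overline C$, such that
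\begin{itemize}
\item[(a)] $\nabla\cdot A\nabla v_n=0$ in $C$, and $\|\nabla v_n\|_{L^2(C)}$ is bounded;
\item[(b)] $v_n\to0$ and $\nabla v_n\to0$ uniformly on compact subsets of $\overline C\setminus\{p\}$;
\item[(c)] $\nu\cdot A\nabla v_n=0$ on the part of $\partial C\setminus\Gamma$ in some fixed neighborhood of $p$.
\end{itemize}

\begin{lemma}\label{local}
Let $\sigma,\tau\in V^+$ and $H\in V$. Suppose that $S_{\sigma,\tau}[H]=0$ and that $H=0$ on $C_1,\ldots,C_{j-1}$. Put $C=C_j$, $A=\sigma|_C$ and $B=\tau|_C$. Then, at every exposed point $p$ of $C$,
\begin{equation}\label{zero}
\int_CH\nabla v_n\cdot\nabla v_n'\,dx\to0
\quad\text{for all $A$-probes $(v_n)$ and $B$-probes $(v_n')$ at $p$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $D=C_j\cup\dots\cup C_N$, and let $X_\sigma\subset L^2(D;\mathbb C^2)$ be the space of the fields $\nabla u_f^\sigma|_D$. The bounded bilinear form $(E,E')\mapsto\int_DHE\cdot E'$ vanishes on $X_\sigma\times X_\tau$, and the fields $1_C\nabla v_n$ and $1_C\nabla v_n'$ are bounded in $L^2$. It therefore suffices to prove that $\operatorname{dist}(1_C\nabla v_n,X_\sigma)\to0$, since the same proof applies to $v_n'$ and $X_\tau$. By duality, this means that
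\begin{equation}\label{dual}
\int_C\Phi\cdot\nabla v_n\,dx\to0
\end{equation}
uniformly over all $\Phi$ in the unit ball of $L^2(D;\mathbb C^2)$ that annihilate $X_\sigma$.

Given such a $\Phi$, the Lax--Milgram theorem provides $w\in H^1(\Omega)$, unique up to a constant, with
\begin{equation}\label{w}
\int_\Omega\sigma\nabla w\cdot\nabla\varphi\,dx=\int_D\Phi\cdot\nabla\varphi\,dx,\qquad\varphi\in H^1(\Omega).
\end{equation}
Taking $\varphi=u_f^\sigma$ gives $\langle f,w\rangle=0$ for all currents $f$. So $w$ is constant on $\Sigma$, and we choose this constant to be zero. By Poincar\'e's inequality, $\|w\|_{H^1(\Omega)}$ is bounded independently of $\Phi$.

We claim that $w=0$ on $C_i$ for all $i<j$, and argue by induction on $i$. Let $U$ be a small disc about the midpoint of the bottom side of $C_i$. Its upper half lies in $C_i$. Either its lower half lies in an earlier cell, or that half lies outside $\Omega$ and the diameter lies in $\overline\Sigma$. In both cases $w|_{U\cap C_i}$, extended by zero, belongs to $H^1(U)$. By \eqref{w} with $\varphi\in C_c^\infty(U)$, this extension solves in $U$ the elliptic equation with the constant matrix $\sigma|_{C_i}$. It is thus analytic, and hence zero. As $w$ is analytic in $C_i$ for the same reason, the claim follows. In particular, $w$ has zero trace on $\Gamma_j$.

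Now take $\chi\in C_c^\infty(\mathbb R^2)$, equal to one near $p$, whose support lies in the neighborhood in (c) and misses all cells after $C$. This is possible because $p$ is exposed. Extend $v_n|_{\overline C}$ to a smooth function on $\mathbb R^2$ and put $\varphi=\chi v_n$ in \eqref{w}. Only $C$ contributes to either side, so
\begin{align*}
\int_C\Phi\cdot\nabla v_n
&=\int_C\Phi\cdot\nabla(\chi v_n)+o(1)
=\int_CA\nabla w\cdot\nabla(\chi v_n)+o(1)\\
&=\int_CA\nabla(\chi w)\cdot\nabla v_n+o(1)
=\int_{\partial C}\chi w\,(\nu\cdot A\nabla v_n)\,ds+o(1).
\end{align*}
Every error term contains a factor $1-\chi$ or $\nabla\chi$, so by (b) it tends to zero uniformly in $\Phi$. The last step is Green's formula with (a). The boundary integrand vanishes on $\Gamma_j$ because $w$ does, and elsewhere by (c). This proves \eqref{dual}.
\end{proof}

\subsection{Parallelogram decomposition}

\begin{proposition}\label{propP}
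For $\mathcal P_{r,\theta}$, the map $S_{\sigma,\tau}$ is injective for all $\sigma,\tau\in V^+$.
\end{proposition}

\begin{proof}
Suppose that $S_{\sigma,\tau}[H]=0$ with $H\ne0$, and let $C$ be the first cell with $H|_C\ne0$. Its left and bottom sides are accessible. Its lower left corner is exposed, since each later cell lies in a higher row, or further right in the same row. Lemmas~\ref{local} and~\ref{exp} give $H|_C=0$, a contradiction.
\end{proof}

\subsection{Trapezoidal decomposition}

\begin{proposition}\label{propT}
For $\mathcal T_{r,\theta}$ with $\theta\ne\pi/2$ and $q/r\notin\mathbb Z$, the map $S_{\sigma,\tau}$ is injective for all $\sigma,\tau\in V^+$.
\end{proposition}

\begin{proof}
Take $H$ and $C$ as in the previous proof. The bottom side of $C$ is accessible. A later cell touching this closed side would lie in a neighboring column and have its own bottom at the same height. But bottom heights in neighboring columns differ by $(kr\pm q)\sin\theta$ with $k\in\mathbb Z$, which is never zero. So all points of the closed bottom side are exposed. The lower angles of $C$ are both $\theta$ or both $\pi-\theta$. Lemmas~\ref{local} and~\ref{log} give $H|_C=0$, a contradiction.
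\end{proof}

\section{Core computations}\label{core}

In this section $A$, $B$ and $H$ are constant real symmetric matrices, and $A$ and $B$ are positive definite.

\begin{lemma}\label{exp}
Let $C$ be a parallelogram, and let $p$ be a corner whose two sides are accessible. If \eqref{zero} holds at $p$, then $H=0$.
\end{lemma}

\begin{proof}
Take $p=0$ and write $C=\{se_1+te_2:0<s,t<1\}$. Choose $a\in\mathbb R^2$ with $a\cdot e_1>0$ and $a\cdot e_2>0$, and then $b\in\mathbb R^2$ with $Aa\cdot b=0$ and $Ab\cdot b=Aa\cdot a$. The two vectors $\zeta=a\pm ib$ satisfy $A\zeta\cdot\zeta=0$ and form a basis of $\mathbb C^2$. For each of them, $v_n=e^{-n\zeta\cdot x}$ is an $A$-probe: it solves the equation, $|v_n|\le e^{-cn|x|}$ on $\overline C$ for some $c>0$, and (c) is vacuous. In the same way we get a basis of two vectors $\xi=a\pm ib'$ and $B$-probes $v_n'=e^{-n\xi\cdot x}$. Integrating in $s$ and $t$,
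\[
\int_CH\nabla v_n\cdot\nabla v_n'\,dx
=(H\zeta\cdot\xi)\,n^2\!\int_Ce^{-n(\zeta+\xi)\cdot x}\,dx
\;\longrightarrow\;
\frac{(H\zeta\cdot\xi)\,|\det(e_1,e_2)|}{\bigl((\zeta+\xi)\cdot e_1\bigr)\bigl((\zeta+\xi)\cdot e_2\bigr)} .
\]
Thus $H\zeta\cdot\xi=0$ as $\zeta$ and $\xi$ run through two bases, and $H=0$.
\end{proof}

The proof of Theorem~\ref{thmP} is now complete. A lateral side of a trapezoid may be insulated, so there we use probes whose flux is radial.

\begin{lemma}\label{log}
Let $C$ be an isosceles trapezoid with lower angles $\alpha\ne\pi/2$ and accessible bottom side. If \eqref{zero} holds at the two endpoints and at the midpoint of that side, then $H=0$.
\end{lemma}

\begin{proof}
Put the origin at one of the three points, and write $\omega_t=(\cos t,\sin t)$. The cell lies in the sector $K=\{\rho\omega_t:\rho>0,\ t\in J\}$ and coincides with it near $0$. Here $J=(0,\alpha)$ at the left endpoint, $J=(\pi-\alpha,\pi)$ at the right endpoint, and $J=(0,\pi)$ at the midpoint. Let $e$ be a unit vector in the open upper half-plane, directed along the lateral side if the origin is a corner. For any smooth function $h$ on $\mathbb R^2\setminus\{0\}$ that is homogeneous of degree $-2$,
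\begin{equation}\label{hom}
\int_Ch(x+e/n)\,dx=\int_{nC}h(y+e)\,dy=\log n\int_Jh(\omega_t)\,dt+O(1).
\end{equation}
Indeed, $h(y+e)$ is bounded on $K$ and equals $h(y)+O(|y|^{-3})$ for $|y|\ge2$, while $nC$ lies between the truncations of $K$ at two radii proportional to $n$.

Let $E_A(x)=\frac12\log(A^{-1}x\cdot x)$. The field $A\nabla E_A=x/(A^{-1}x\cdot x)$ is radial and divergence free. Hence
\[
v_n(x)=(\log n)^{-1/2}E_A(x+e/n),\qquad n\ge2,
\]
is an $A$-probe. The bound in (a) is \eqref{hom} with $h=|\nabla E_A|^2$, and the prefactor gives (b). Condition (c) is vacuous at the midpoint. At a corner it holds because the pole $-e/n$ lies on the line through the lateral side.

Define $v_n'$ likewise from $B$, and apply \eqref{hom} to
\[
h(x)=H\nabla E_A\cdot\nabla E_B=\frac{Mx\cdot x}{(A^{-1}x\cdot x)(B^{-1}x\cdot x)},\qquad M:=B^{-1}HA^{-1}.
\]
By \eqref{zero}, $\int_Jh(\omega_t)\,dt=0$ for all three intervals $J$. So $s\mapsto\int_0^sh(\omega_t)\,dt$ vanishes at the four distinct points $0$, $\alpha$, $\pi-\alpha$, $\pi$. By Rolle's theorem, the binary quadratic form $Mx\cdot x$ vanishes on three distinct lines through the origin, and hence identically. Thus $M$ is antisymmetric. Since $H$ is symmetric,
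\[
0=\operatorname{tr}(HM)=\operatorname{tr}(Z^TZ),\qquad Z:=B^{-1/2}HA^{-1/2}.
\]
Therefore $Z=0$, and $H=0$.
\end{proof}

\section{Concluding remarks}\label{concl}

Both theorems of \cite{dH} have been reduced to Lemma~\ref{local} and one elementary integral each. We add two comments on the scope of the argument.

\begin{itemize}
\item[(i)] Proposition~\ref{propP} does not use the equal spacing of the grid lines, so it holds on the common refinement of $\mathcal P_{r_0,\theta}$ and $\mathcal P_{r,\theta}$. By \eqref{ale}, the bilinear form of $F'(\gamma_0)[H]$ is $-S_{\gamma_0,\gamma_0}[H]$. The linearized injectivity in \cite[Proposition 3.1]{dH} therefore holds without the irrationality and angle conditions. For parallelograms, this settles a question raised in \cite[Section 5]{dH}.
\item[(ii)] As in \cite{dH}, the constant $L$ comes from compactness. The proof gives no bound for it in terms of the number of cells.
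\end{itemize}

\end{document}
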